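\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{Val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cut}{\mathsf{Cut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Additive Sparsification of CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Additive sparsifiers were introduced for cuts by Bansal, Svensson and Trevisan [FOCS'19]. Pelleg and \v{Z}ivn\'y [ESA'21] showed that every Boolean Constraint Satisfaction Problem (CSP) of constant arity on $n$ variables has an unweighted additive sparsifier with $O(n\eps^{-2}\log\frac1\eps)$ constraints. Their bound grows exponentially with the arity.

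We determine the optimal size up to an absolute constant. For every predicate of arity $k$ on a domain of size $q$,
\[O\left(\frac{n\log(kq)}{k\,\eps^{2}}\right)\]
constraints suffice, and they can be found in randomised polynomial time. We prove a matching lower bound for all $k,q\ge2$ and all $\eps$ below an absolute constant. On the Boolean domain it holds for hypergraph cuts, for which the upper bound is also new.

We also find the optimal size of all-but-one sparsifiers. Finally, we show that each fixed predicate needs $1$, $\Theta(n/\eps)$ or $\Theta(n/\eps^2)$ constraints, according as it depends on no argument, one argument, or more.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sparsifier of a graph keeps few of the edges and still answers a prescribed family of questions almost correctly. The classical questions are the sizes of cuts. Bencz\'ur and Karger~\cite{BK} preserved all cuts of an $n$-vertex graph within a factor $1\pm\eps$ using $O(n\eps^{-2}\log n)$ reweighted edges. Batson, Spielman and Srivastava~\cite{BSS} lowered this to $O(n\eps^{-2})$, which cannot be improved~\cite{ACK}. Replacing cuts by another local predicate leads to \emph{constraint satisfaction problems} (CSPs), with vertices as variables and hyperedges as constraints. Already among binary predicates, some have multiplicative sparsifiers and others do not~\cite{FK,BZ}.

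Bansal, Svensson and Trevisan~\cite{BST} studied sparsifiers in which all retained hyperedges have the same weight. In exchange, the cut of a set $S$ may be off by $\eps(d|S|+\vol(S))$, where $d$ is the average degree and $\vol(S)$ is the sum of the degrees in $S$. They proved that $O(\frac nk\eps^{-2}\log\frac k\eps)$ hyperedges suffice for cuts in $k$-uniform hypergraphs. Pelleg and \v{Z}ivn\'y~\cite{PZ} reduced every Boolean predicate to cuts, and obtained $O(n\eps^{-2}\log\frac1\eps)$ hyperedges for constant $k$. They also treated domains of size $q>2$, under a notion called all-but-one sparsification. As they note, the reductions cost factors of $4^k$ and $q^{2k}$, respectively, when $k$ and $q$ grow.

\paragraph{Motivation}
Since every predicate can be sparsified additively, the remaining question is the size. The logarithm of $1/\eps$ comes from the Lov\'asz Local Lemma, and the exponential factors come from the reduction to cuts. Is either loss real? Are some predicates harder than cuts?

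\subsection{Contributions}

\paragraph{Boolean predicates}
Neither loss is real. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:main}, gives sparsifiers with
\[O\left(\frac{n\log k}{k\,\eps^2}\right)\]
hyperedges for every Boolean predicate of any arity $k\ge2$. The hidden constant is absolute. A randomised algorithm finds the sparsifier in time polynomial in the size of the hypergraph, and it only needs to evaluate the predicate.

\paragraph{Non-Boolean predicates}
On a domain of size $q$, the same theorem holds with $\log(kq)$ in place of $\log k$. It gives all-but-one sparsifiers with $O(q^2n\log(kq)/(k\eps^2))$ hyperedges (Theorem~\ref{thm:abo} in Section~\ref{sec:abo}).

\paragraph{Optimality}
In Section~\ref{sec:optimal} we show that these bounds are tight in $n$, $k$, $q$ and $\eps$ simultaneously, for small $\eps$ and large $n$ (Theorem~\ref{thm:lower}). For $q=2$ the hard predicate is $\cut$, so no Boolean predicate is asymptotically harder than cuts. We also give the optimal size for each fixed predicate (Theorem~\ref{thm:class}).

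\paragraph{Comparison to previous work}
We do not reduce to cuts. As in~\cite{BST}, we bound the degrees by splitting vertices and then halve the set of hyperedges repeatedly. Following~\cite{FM,BL}, each halving in~\cite{BST} applies the Local Lemma to connected vertex sets. At maximum degree $\Delta$ there can be about $(k\Delta)^s$ connected sets of size $s$ through a vertex, and this costs a factor $\sqrt{\log(k\Delta)}$. We remove the dependence of this factor on $\Delta$ in two steps.

First, we decompose an assignment along the strong components, in the sense of~\cite{BK}, of the graph induced by its support. Highly connected sets are rare, because each has many spanning trees (cf.~\cite{OT}). Weakly connected sets are numerous, but they contribute little beyond what their highly connected pieces already do. The resulting errors decay geometrically.

Second, the events that we must now avoid are too likely for the Local Lemma when $\Delta$ is large compared with $k$. We use instead the sub-isotropic random walk of Bansal, Dadush and Garg~\cite{BDG,BG,Ban}, with the rule of Beck and Fiala~\cite{BF} for releasing constraints. Exponential potentials are a familiar way to steer such walks~\cite{LRR}, and Bansal and Jiang~\cite{BJ} also control many rows jointly. What we add is to collect all the constraints through a vertex into a single potential, so that protecting them costs one linear equation.

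For graphs ($k=q=2$) the logarithm can also be removed by spectral methods. Suitable signings exist by the Kadison--Singer theorem~\cite{MSS}, and can now be found in polynomial time~\cite{JSS}. For $k\ge3$ we know of no earlier bound without the factor $\log\frac1\eps$, even for cuts.

\paragraph{Related work}
Multiplicative sparsifiers of near-linear size are known for hypergraph cuts~\cite{CKN} and for linear codes~\cite{KPS}. For general CSPs their size is governed by non-redundancy, up to polylogarithmic factors~\cite{BrG}. Building on Reis and Rothvoss~\cite{RR}, Basu, Kothari, Meka and Tudose~\cite{BKMT} recently obtained size $O(n\eps^{-2})$ for binary linear codes. All these sparsifiers are weighted, so their guarantees are not comparable with ours.

\section{Preliminaries}\label{sec:prelims}

We write $[q]=\{0,\dots,q-1\}$, and assume $k,q\ge2$ throughout. In a $k$-uniform hypergraph $G=(V,E)$, every hyperedge is a tuple of $k$ distinct vertices. Parallel hyperedges are allowed, and $E\neq\emptyset$. We put $n=|V|$, $d_G=k|E|/n$ and $\vol_G(S)=\sum_{v\in S}\deg_G(v)$. The indicator vector of $F\subseteq E$ is $\one_F$, and $\|\cdot\|$ is the Euclidean norm.

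We call $q-1$ the \emph{default} value. The \emph{support} of an assignment $a:V\to[q]$ is $S_a=\{v:a(v)\ne q-1\}$. For $B\subseteq V$, the assignment $a|_B$ agrees with $a$ on $B$ and is default elsewhere. For a predicate $P:[q]^k\to\{0,1\}$ and $F\subseteq E$, let $\val_{F,P}(a)=\sum_{e\in F}P(a(e))$, where $a$ is applied to $e$ entrywise. The Boolean predicate $\cut$ is true when its arguments are not all equal.

\begin{definition}\label{def:sparsifier}
A nonempty set $F\subseteq E$ is a \emph{$P$-sparsifier} of $G$ with error $\eps$ if every $a:V\to[q]$ satisfies
\begin{equation}\label{eq:def}
\left|\frac{|E|}{|F|}\val_{F,P}(a)-\val_{E,P}(a)\right|\le\eps\bigl(d_G|S_a|+\vol_G(S_a)\bigr).
\end{equation}
\end{definition}

For $q=2$ the support is the set of vertices mapped to $0$, and this is exactly the definition of~\cite{BST,PZ}. We will use the algorithmic Local Lemma in the following form.

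\begin{theorem}[\cite{MT,HSS}]\label{thm:lll}
Let $\mathcal A$ be a finite family of events determined by independent random variables. For an event $X$, let $N(X)$ be the set of members of $\mathcal A\setminus\{X\}$ that share a variable with $X$. Suppose that numbers $x_X\in(0,1)$ satisfy $\Pr[X]\le x_X\prod_{Y\in N(X)}(1-x_Y)$ for all $X\in\mathcal A$. Then the resampling algorithm finds an outcome avoiding $\mathcal A$ after at most $\sum_{X\in\mathcal A}x_X/(1-x_X)$ resamplings in expectation. Any other event $X$ holds at that outcome with probability at most $\Pr[X]\prod_{Y\in N(X)}(1-x_Y)^{-1}$.
\end{theorem}

The next lemma is a variant of a theorem of Bansal and Garg~\cite{BG}. We include its short proof.

\begin{lemma}\label{lem:iso}
Let $X\subseteq\R^A$ be a subspace of dimension at least $|A|/2>0$. There is a random unit vector $\xi\in X$ with $\E\xi=0$ and $\E\ip{u}{\xi}^2\le2\sum_{e\in A}u_e^2\,\E\xi_e^2$ for all $u\in\R^A$. Its distribution can be found by semidefinite programming.
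\end{lemma}

\begin{proof}
We look for $\Sigma\succeq0$ of trace one, with range in $X$, such that $\Sigma\preceq2\diag\Sigma$. Given $\Sigma$, we choose an eigenvector with probability equal to its eigenvalue and give it a random sign.

If there is no such $\Sigma$, the minimax theorem gives $Z\succeq0$ for which $Z-2\diag Z$ is positive definite on $X$. Write $Z=D^{1/2}RD^{1/2}$, where $D=\diag Z$ and $R\succeq0$ has unit diagonal. As $R$ has trace $|A|$, fewer than $|A|/2$ of its eigenvalues exceed $2$. So $Z-2D=D^{1/2}(R-2I)D^{1/2}$ has fewer than $|A|/2$ positive eigenvalues, a contradiction.
\end{proof}

\begin{remark}
Predicates are given by an evaluation oracle. We describe the algorithm in exact arithmetic. It solves polynomially many semidefinite programs, and inverse-polynomial errors in their solutions affect only the constants in our estimates.
\end{remark}

\section{Sparsification of Predicates of Any Arity}\label{sec:main}

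We treat all domains together, and allow several predicates to share one sparsifier.

\begin{theorem}[\textbf{Main}]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G=(V,E)$ be a $k$-uniform hypergraph, let $P_1,\dots,P_L:[q]^k\to\{0,1\}$ be predicates, and let $0<\eps<1$. Then some $F\subseteq E$ with
\[|F|\le C\,\frac{n\ln(kqL)}{k\,\eps^2}\]
is a $P_i$-sparsifier of $G$ with error $\eps$ for every $i$. For any $p\in(0,1)$, such a set can be found with probability at least $1-p$ in time polynomial in $n$, $|E|$ and $1/p$.
\end{theorem}

The theorem will follow from a discrepancy bound. A \emph{valuation} is a family $f=(f_e)_{e\in E}$ of functions $f_e:[q]^k\to[-1,1]$ that vanish on the all-default tuple. For an assignment $a$, we write $f(a)\in\R^E$ for the vector with entries $f_e(a(e))$.

\begin{proposition}\label{prp:disc}
Let $G$ have maximum degree $\Delta$, let $\mathcal F$ be a set of $L$ valuations, and put $\ell=\ln(kqL)$. There is $\sigma\in\{\pm1\}^E$ such that
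\[|\ip{\sigma}{f(a)}|\le C_1\sqrt{\Delta\ell}\;|S_a|\qquad\text{for all $f\in\mathcal F$ and all $a:V\to[q]$,}\]
where $C_1\geq1$ is an absolute constant. It can be found with probability at least $1-p$ in time polynomial in $n$, $|E|$ and $1/p$.
\end{proposition}

We fix the data of the proposition until its proof is complete. Doubling $L$ at most doubles $\ell$. We may therefore assume that $\mathcal F$ is closed under negation, and prove only an upper bound on $\ip{\sigma}{f(a)}$. Note that $\ell\ge\ln4>1$.

Let $\Gamma$ be the multigraph on $V$ obtained by replacing each hyperedge by a clique. Its degrees are at most $k\Delta$. For $t>0$, a nonempty set $B\subseteq V$ is \emph{$t$-strong} if every partition of $B$ into two nonempty parts is crossed by at least $t$ edges of $\Gamma$. In particular, singletons are $t$-strong.

\begin{lemma}\label{lem:strong}
\begin{enumerate}
\item[(i)] The maximal $t$-strong subsets of a set $S$ form a partition $\Pi_t(S)$ of $S$, computable in polynomial time. At most $t|S|$ edges of $\Gamma$ join different parts.
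\item[(ii)] Given $v$ and $s$, a polynomial-time random procedure outputs one set, or fails, and outputs each $t$-strong set of size $s$ containing $v$ with probability at least $(t/(8k\Delta))^{s-1}$. In particular, there are at most $(8k\Delta/t)^{s-1}$ such sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Starting from $S$, split a part whenever it has a cut with fewer than $t$ edges. No split separates a $t$-strong set, and the final parts are $t$-strong. So they are the maximal $t$-strong subsets. There are fewer than $|S|$ splits.

(ii) Let $B\ni v$ be $t$-strong with $|B|=s$. Build a spanning tree of $\Gamma[B]$ by adding one edge at a time. When the forest has $i\ge2$ components, at least $it/2$ edges join different components. This gives at least $s!\,(t/2)^{s-1}$ sequences of edges, and each tree arises from $(s-1)!$ of them. Hence $\Gamma[B]$ has at least $(t/2)^{s-1}$ spanning trees.

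The procedure guesses a depth-first traversal from $v$ with $2(s-1)$ moves, and outputs the visited set. A fair coin decides whether a move backtracks or advances. An advancing move takes each edge at the current vertex with probability $1/(k\Delta)$, and fails with the remaining probability. Backtracking from the root also fails. Each spanning tree of $\Gamma[B]$ is traversed with probability at least $(4k\Delta)^{-(s-1)}$, and these events are disjoint.
\end{proof}

Put $J=\lceil\log_2\Delta\rceil$ and $t_j=2^{-j}\Delta$ for $0\le j\le J$. A \emph{test} is a triple $\tau=(f,j,a)$ with $f\in\mathcal F$ and $0\le j\le J$ such that $B_\tau:=S_a$ is $t_j$-strong. Its \emph{cost} is $h_\tau=|B_\tau|(j+\ell)$, and its vector is
\[w_\tau=\begin{cases}f(a)&\text{if }j=0,\\[2pt]
f(a)-\sum_{B\in\Pi_{t_{j-1}}(S_a)}f(a|_B)&\text{if }j\ge1.\end{cases}\]
The next lemma says that these vectors generate every $f(a)$, that they are short, and that few of them are cheap.

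\begin{lemma}\label{lem:tests}
For every $f\in\mathcal F$ and every assignment $a$,
\begin{equation}\label{eq:chain}
f(a)=\sum_{j=0}^J\ \sum_{B\in\Pi_{t_j}(S_a)}w_{(f,j,a|_B)}.
\end{equation}
Every test $\tau$ with second entry $j$ satisfies
\begin{equation}\label{eq:norm}
\|w_\tau\|^2\le18\,t_j|B_\tau|\qquad\text{and}\qquad|w_\tau(e)|\le2|e\cap B_\tau|\quad\text{for all }e\in E.
\end{equation}
Every vertex $v$ satisfies
\begin{equation}\label{eq:count}
\sum_{\tau:\,v\in B_\tau}\ee^{-4h_\tau}\le1.
\end{equation}
\end{lemma}

\begin{proof}
The partition $\Pi_{t_{j-1}}(S_a)$ refines $\Pi_{t_j}(S_a)$, and its parts inside $B\in\Pi_{t_j}(S_a)$ form $\Pi_{t_{j-1}}(B)$. So the right-hand side of~\eqref{eq:chain} telescopes to $\sum_{B\in\Pi_{t_J}(S_a)}f(a|_B)$. As $t_J\le1$, these sets $B$ are the connected components of $\Gamma[S_a]$. A hyperedge meets at most one of them, which proves~\eqref{eq:chain}.

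If $j=0$, then $w_\tau$ has entries in $[-1,1]$ and vanishes outside the at most $\Delta|B_\tau|$ hyperedges that meet $B_\tau$. If $j\ge1$, let $r_e$ be the number of parts of $\Pi_{t_{j-1}}(B_\tau)$ met by $e$. Then $w_\tau(e)=0$ for $r_e\le1$. For $r_e\ge2$ we have $|w_\tau(e)|\le r_e+1\le2|e\cap B_\tau|$ and $(r_e+1)^2\le9\binom{r_e}2$. The clique of $e$ has at least $\binom{r_e}2$ edges between different parts. So Lemma~\ref{lem:strong}(i) gives $\|w_\tau\|^2\le9t_{j-1}|B_\tau|$, and~\eqref{eq:norm} follows.

By Lemma~\ref{lem:strong}(ii), the number of tests with given $j$, with $|B_\tau|=s$ and with $v\in B_\tau$ is at most
\begin{equation}\label{eq:number}
Lq^s(8k2^j)^{s-1}\le(8\cdot2^jkqL)^s\le\ee^{3s(j+\ell)}.
\end{equation}
Hence the sum in~\eqref{eq:count} is at most $\sum_{j\ge0}\sum_{s\ge1}\ee^{-s(j+\ell)}\le\sum_{j\ge0}\ee^{-j}\sum_{s\ge1}4^{-s}<1$.
\end{proof}

There may be exponentially many tests, but the algorithm handles only the cheap ones explicitly. Put $h_0=\ln(3n/p)$, and call $\tau$ a \emph{core} test if $h_\tau\le h_0$. By~\eqref{eq:count}, there are at most $n\ee^{4h_0}$ core tests.

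To list them, run the procedure of Lemma~\ref{lem:strong}(ii) $\lceil5h_0\ee^{3h_0}\rceil$ times for every $v$, $j$ and $s$ with $s(j+\ell)\le h_0$. For each $t_j$-strong set of size $s$ found, go through the at most $Lq^s\le\ee^{h_0}$ choices of $f$ and $a$. By~\eqref{eq:number}, one run finds a given set with probability at least $\ee^{-3h_0}$. So the list is complete except with probability $n\ee^{4h_0}\ee^{-5h_0}=p/3$.

We now choose the signs. For small degrees, the Local Lemma works as it does in~\cite{BST}.

\begin{lemma}\label{lem:small}
Suppose that $\Delta<k^3$. Given the core tests, we can find in polynomial time $\sigma\in\{\pm1\}^E$ which, with probability at least $1-2p/3$, satisfies $\ip{\sigma}{w_\tau}\le5\sqrt{h_\tau}\,\|w_\tau\|$ for all tests $\tau$.
\end{lemma}

\begin{proof}
Take independent uniform signs, and let $X_\tau$ be the event that the inequality for $\tau$ fails. By Hoeffding's inequality, $\Pr[X_\tau]\le\ee^{-10h_\tau}$. We apply Theorem~\ref{thm:lll} to the core tests, with $x_\tau=\ee^{-8h_\tau}$.

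Every cost is at least $\ell$, so~\eqref{eq:count} gives $\sum_{\tau:\,v\in B_\tau}x_\tau\le\ee^{-4\ell}\le k^{-4}$ for each $v$. The event $X_\tau$ depends only on the hyperedges meeting $B_\tau$, and these cover at most $k^4|B_\tau|$ vertices. If $X_{\tau'}$ shares a variable with $X_\tau$, then $B_{\tau'}$ contains one of these vertices. Thus, for every test $\tau$,
\[\prod_{X_{\tau'}\in N(X_\tau)}(1-x_{\tau'})\ge\ee^{-2|B_\tau|}\ge\ee^{-2h_\tau},\]
and the hypothesis of Theorem~\ref{thm:lll} holds.

The expected number of resamplings is at most $n$, so $\ee^{h_0}$ resamplings suffice except with probability $p/3$. A test outside the core fails at the outcome with probability at most $\ee^{-8h_\tau}\le\ee^{-4h_\tau}\ee^{-h_0}$. By~\eqref{eq:count}, these probabilities sum to at most $n\ee^{-h_0}=p/3$.
\end{proof}

For large degrees we use a random walk. It incurs an extra error of order $k$ per vertex, which we can then afford.

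\begin{lemma}\label{lem:walk}
Given the core tests, we can find in polynomial time $\sigma\in\{\pm1\}^E$ which, with probability at least $1-2p/3$, satisfies
\[\ip{\sigma}{w_\tau}\le66\sqrt{h_\tau}\,\|w_\tau\|+16k|B_\tau|\qquad\text{for all tests }\tau.\]
\end{lemma}

\begin{proof}
We ignore tests with $w_\tau=0$. Let $\tilde g_\tau=\sqrt{h_\tau}\,w_\tau/\|w_\tau\|$. Obtain $g_\tau$ from $\tilde g_\tau$ by setting to zero all entries of absolute value greater than $1/40$. Define
\[Y_\tau(x)=\ip{g_\tau}{x}-20\sum_{e\in E}g_\tau(e)^2x_e^2,\qquad
\Psi_v(x)=\sum_{\tau\text{ core}:\ v\in B_\tau}\ee^{Y_\tau(x)-4h_\tau}.\]
By~\eqref{eq:count}, $\Psi_v(0)\le1$. The absolute values of the deleted entries sum to at most $40\|\tilde g_\tau\|^2=40h_\tau$. Therefore
\begin{equation}\label{eq:Y}
\ip{\tilde g_\tau}{x}\le Y_\tau(x)+60h_\tau\qquad\text{for all }x\in[-1,1]^E.
\end{equation}

\smallskip\noindent\textbf{The walk.}
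Put $m=|E|$ and $\delta=(2m^3h_0)^{-1/2}$, and start at $x=0$. A hyperedge $e$ is \emph{alive} if $|x_e|<1-\delta$. A vertex is \emph{active} if it lies in at least $4k$ alive hyperedges. While some vertex is active, we do the following.

Let $A$ be the set of alive hyperedges. Then $|A|\ge4k$, and at most $|A|/4$ vertices are active. So the vectors supported on $A$ that are orthogonal to $x$, and to $\nabla\Psi_v(x)$ for every active $v$, form a space of dimension at least $|A|/2$. Sample $\xi$ from this space by Lemma~\ref{lem:iso}, and move to $x+\delta\xi$.

The walk stays in $[-1,1]^E$, and a hyperedge or vertex never regains its status. Each step raises $\|x\|^2$ by exactly $\delta^2$, so there are at most $m/\delta^2$ steps. At the end, we round every coordinate to a nearest sign and call the result $\sigma$.

\smallskip\noindent\textbf{Claim 1.} \emph{For every test $\tau$, the process $\ee^{Y_\tau(x)}$ is a supermartingale.}

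Condition on the past, and drop the index $\tau$. The increment of $Y$ is
\[Z=\delta\ip{\nabla Y(x)}{\xi}-20\delta^2Q,\qquad\text{where }Q=\sum_eg(e)^2\xi_e^2\le\frac1{1600}.\]
The entries of $\nabla Y(x)$ are $g(e)(1-40g(e)x_e)$, which are at most $2|g(e)|$ in absolute value. Hence $|Z|\le\delta\sqrt m/10\le1$, and Lemma~\ref{lem:iso} gives $\E\ip{\nabla Y(x)}{\xi}^2\le8\,\E Q$. It follows that
\[\E Z=-20\delta^2\,\E Q,\qquad \E Z^2\le16\delta^2\,\E Q+800\delta^4\,\E Q^2\le17\delta^2\,\E Q.\]
So $\E\ee^Z\le1+\E Z+\E Z^2\le1$, as claimed. We also record that, for every outcome of $\xi$,
\begin{equation}\label{eq:second}
\bigl|\ee^Z-1-\delta\ip{\nabla Y(x)}{\xi}\bigr|\le Z^2+20\delta^2Q\le m\delta^2/40.
\end{equation}

\smallskip\noindent\textbf{Claim 2.} \emph{Except with probability $p/3$, every vertex $v$ has $\Psi_v\le\ee$ at the first point of the walk at which $v$ is not active.}

Assume that the sum defining $\Psi_v$ is nonempty, and stop the process $\ln\Psi_v$ at that point. By Claim~1 and Jensen's inequality, it is a supermartingale. While $v$ is active we have $\ip{\nabla\Psi_v(x)}{\xi}=0$, so the first-order terms in~\eqref{eq:second} cancel in the sum defining $\Psi_v$. Thus one step multiplies $\Psi_v$ by a factor in $1\pm m\delta^2/40$, and changes $\ln\Psi_v$ by at most $m\delta^2$. By Azuma's inequality, the total increase exceeds $1$ with probability at most
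\[\exp\left(-\frac1{2(m/\delta^2)(m\delta^2)^2}\right)=\ee^{-h_0}.\]
A union bound over the vertices proves the claim.

\smallskip\noindent\textbf{The tests.}
Let $x^\tau$ be the first point of the walk at which no vertex of $B_\tau$ is active. We show that, except with probability $2p/3$,
\begin{equation}\label{eq:five}
Y_\tau(x^\tau)\le5h_\tau\qquad\text{for all tests }\tau.
\end{equation}
For a core test, apply Claim~2 to a vertex of $B_\tau$ that stays active the longest. It gives $Y_\tau(x^\tau)\le4h_\tau+1\le5h_\tau$. For any other test, Claim~1, optional stopping and Markov's inequality bound the probability of failure by $\ee^{-5h_\tau}\le\ee^{-4h_\tau}\ee^{-h_0}$. By~\eqref{eq:count}, these probabilities sum to at most $p/3$.

From~\eqref{eq:Y} and~\eqref{eq:five} we get $\ip{x^\tau}{w_\tau}\le65\sqrt{h_\tau}\,\|w_\tau\|$. It remains to bound $\ip{\sigma-x^\tau}{w_\tau}$. The coordinates that are not alive at $x^\tau$ change by at most $\delta$, and contribute at most $\delta\sqrt m\,\|w_\tau\|\le\|w_\tau\|$. The alive ones change by at most $2$. At $x^\tau$, each vertex of $B_\tau$ lies in fewer than $4k$ alive hyperedges. By~\eqref{eq:norm}, these coordinates contribute at most $\sum_{e\text{ alive}}4|e\cap B_\tau|\le16k|B_\tau|$.
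\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:disc}]
List the core tests. Choose $\sigma$ by Lemma~\ref{lem:small} if $\Delta<k^3$, and by Lemma~\ref{lem:walk} otherwise. The total probability of failure is at most $p$. By~\eqref{eq:norm}, a test $\tau=(f,j,\cdot)$ has
\[\sqrt{h_\tau}\,\|w_\tau\|\le|B_\tau|\sqrt{18\Delta\,2^{-j}(j+\ell)}.\]
For each $j$, the sizes of the sets in~\eqref{eq:chain} sum to $|S_a|$. So these terms contribute to $\ip{\sigma}{f(a)}$ at most
\[66\sqrt{18\Delta}\;|S_a|\sum_{j\ge0}\sqrt{2^{-j}(j+\ell)}=O\bigl(\sqrt{\Delta\ell}\bigr)|S_a|.\]
If $\Delta\ge k^3$, there is a further $16k(J+1)|S_a|\le16\Delta^{1/3}(\log_2\Delta+2)|S_a|=O(\sqrt\Delta)|S_a|$.
\end{proof}

We pass from signs to sparsifiers by the splitting and halving scheme of~\cite{BST}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d_G<1$, take $F=E$. Otherwise put $\Delta=\lceil d_G\rceil\le2d_G$. Replace each vertex $v$ by $\lceil\deg_G(v)/\Delta\rceil$ copies, and share its hyperedges among them so that all degrees are at most $\Delta$. The new hypergraph $G'$ has at most $2n$ vertices, and we identify its hyperedges with $E$. An assignment $a$ of $G$ induces an assignment $a'$ of $G'$ with the same value on each hyperedge, and
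\begin{equation}\label{eq:lift}
\Delta|S_{a'}|\le\sum_{v\in S_a}(\Delta+\deg_G(v))\le2\bigl(d_G|S_a|+\vol_G(S_a)\bigr).
\end{equation}

For each $P_i$, take the valuation with $f_e=P_i-P_i(q-1,\dots,q-1)$ for all $e$. Add the valuation $f^\circ$ that equals $1$ on every tuple other than the all-default one. Call this family $\mathcal F$, and put $\ell=\ln(kq(L+1))$ and $\alpha=\eps/34$. Let $I$ be the largest integer with $4C_1\sqrt{2^I\ell/\Delta}\le\alpha$. Then $2^{-I}=O(\ell/(\eps^2\Delta))$, and so
\begin{equation}\label{eq:size}
2^{-I}|E|=O\left(\frac{n\ell}{k\eps^2}\right).
\end{equation}
If $I\le0$, take $F=E$.

Otherwise let $E_0=E$. For $0\le i<I$, apply Proposition~\ref{prp:disc} to the hyperedges $E_i$ of $G'$, with failure probability $p/I$. Let $E_{i+1}$ consist of those with sign $+1$. We show by induction on $i\le I$ that
\begin{equation}\label{eq:induction}
\bigl|\ip{2^i\one_{E_i}-\one_E}{f(b)}\bigr|\le\alpha\Delta|S_b|
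\end{equation}
for all $f\in\mathcal F$ and all assignments $b$ of $G'$. With $f=f^\circ$ and $|S_b|=1$, inequality~\eqref{eq:induction} shows that the degrees in $E_i$ are at most $2^{1-i}\Delta$. As $2\one_{E_{i+1}}-\one_{E_i}$ is the vector of signs, the next round adds at most
\[2^iC_1\sqrt{2^{1-i}\Delta\ell}\;|S_b|=C_1\sqrt{2^{i+1}\Delta\ell}\;|S_b|\]
to the left-hand side. The sum of these terms over $i<I$ is at most $4C_1\sqrt{2^I\Delta\ell}\,|S_b|\le\alpha\Delta|S_b|$, which completes the induction.

Let $F=E_I$. Summing the case $f=f^\circ$, $|S_b|=1$ of~\eqref{eq:induction} over the vertices of $G'$ gives
\[k\bigl|2^I|F|-|E|\bigr|\le2n\alpha\Delta\le4\alpha k|E|.\]
So $F$ is nonempty, and it has the required size by~\eqref{eq:size}. Moreover, $c=|E|/|F|$ satisfies $|c-2^I|\le8\alpha2^I$. The degree bound for $F$ gives $|\ip{\one_F}{f(b)}|\le2^{1-I}\Delta|S_b|$, and hence
\[\bigl|\ip{c\one_F-\one_E}{f(a')}\bigr|\le17\alpha\Delta|S_{a'}|\le\eps\bigl(d_G|S_a|+\vol_G(S_a)\bigr)\]
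by~\eqref{eq:lift}. The entries of $c\one_F-\one_E$ sum to zero, so the constant subtracted from $P_i$ has no effect. This is~\eqref{eq:def}.
\end{proof}

\begin{remark}
The proof works for every valuation. So each hyperedge may carry its own function with values in $[0,1]$, provided that these functions agree on the all-default tuple. Without that proviso, \eqref{eq:def} holds for the value of $a$ minus the value of the all-default assignment. The size of $F$ does not depend on the number of distinct functions.
\end{remark}

\begin{remark}
Taking $L=2^{q^k}$ gives one sparsifier for all predicates at once, as in~\cite{PZ}. Its size is $O(q^kn/(k\eps^2))$, which is $O(n\eps^{-2})$ for fixed $k$ and $q$. Taking instead the $q$ predicates obtained from $P$ by swapping $q-1$ with each value costs only a constant factor. It lets us replace $S_a$ in~\eqref{eq:def} by $\{v:a(v)\ne b\}$, for whichever $b\in[q]$ gives the smallest bound.
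\end{remark}

\section{All-But-One Sparsification}\label{sec:abo}

For non-Boolean domains, Pelleg and \v{Z}ivn\'y measure the error by a single value class rather than by the whole support.

\begin{definition}[\cite{PZ}]
A nonempty set $F\subseteq E$ is an \emph{all-but-one $P$-sparsifier} with error $\eps$ if, for every $a:V\to[q]$, the left-hand side of~\eqref{eq:def} is at most
\[\eps\Bigl(d_G\max_{0\le i\le q-2}|a^{-1}(i)|+\max_{0\le i\le q-2}\vol_G(a^{-1}(i))\Bigr).\]
\end{definition}

\begin{theorem}\label{thm:abo}
For every $P:[q]^k\to\{0,1\}$ and $0<\eps<1$, every $k$-uniform hypergraph has an all-but-one $P$-sparsifier with error $\eps$ and $O\bigl(q^2n\log(kq)/(k\eps^2)\bigr)$ hyperedges. It can be found in randomised polynomial time.
\end{theorem}

\begin{proof}
The support is the union of $q-1$ classes. So a $P$-sparsifier with error $\eps/(q-1)$ is an all-but-one $P$-sparsifier with error $\eps$. Now apply Theorem~\ref{thm:main}.
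\end{proof}

\section{Optimality of the Bounds}\label{sec:optimal}

One statement shows that both Theorem~\ref{thm:main} (for a single predicate) and Theorem~\ref{thm:abo} are tight.

\begin{theorem}\label{thm:lower}
Let $k,q\ge2$ and $0<\eps\le1/500$. There are a predicate $P:[q]^k\to\{0,1\}$ and $k$-uniform hypergraphs with arbitrarily large $n$ for which every all-but-one $P$-sparsifier with error $(q-1)\eps$ has
\[\Omega\left(\frac{n\log(kq)}{k\,\eps^2}\right)\]
hyperedges. In particular, so does every $P$-sparsifier with error $\eps$. The hidden constant is absolute, and for $q=2$ we may take $P=\cut$.
\end{theorem}

The idea is to let one vertex of the support carry about $\log(kq)$ bits, through either its position or its value. All our examples are built on the following graph. Let $r,T\ge1$ be integers and let $N$ be a multiple of $r$. Take $T$ disjoint copies of $K_{N,N}$, with left vertices $U$, right vertices $W$ and edges $E$. Give each $u\in U$ a \emph{type} $i(u)\in[r]$, using each type $N/r$ times in each copy.

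For a nonempty $F\subseteq E$, put $c=|E|/|F|$ and $z=c\one_F-\one_E$. For signs $x_u\in\{\pm1\}$ ($u\in U$) and vectors $y_v\in\{\pm1\}^r$ ($v\in W$), define
\[\Phi(x,y)=\sum_{uv\in E}z_{uv}\,x_u\,y_v[i(u)].\]

\begin{lemma}\label{lem:bilinear}
Let $0<\gamma<1/8$ and $N\ge r/(32\gamma^2)$. If $|\Phi(x,y)|\le\gamma|E|$ for all $x$ and $y$, then $|F|\ge rTN/(64\gamma^2)$.
\end{lemma}

\begin{proof}
If $c\le2$, then $|F|\ge TN^2/2$, which suffices. Suppose that $c>2$. A \emph{column} consists of the $b=N/r$ edges joining one $v\in W$ to the vertices of one type. For fixed $x$, the maximum of $\Phi$ over $y$ is the sum over all columns of $|\sum z_{uv}x_u|$.

Consider a column containing $t$ edges of $F$. If $t\le b/(2c)$, its term is at least $b/2$ for $x\equiv1$. Otherwise, by Khintchine's inequality~\cite{Sza}, its expected term for uniformly random $x$ is at least $(c-1)\sqrt{t/2}\ge\sqrt{bc}/4$. Adding the bounds for these two choices of $x$ gives
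\[2\gamma|E|\ge\frac{|E|}4\min\bigl\{1,\sqrt{c/b}\bigr\}.\]
As $\gamma<1/8$, this forces $c\le64\gamma^2b$. Hence $|F|=TN^2/c\ge rTN/(64\gamma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take $N$ large and turn each edge $uv$ into a hyperedge, keeping all degrees at most $N$. Let $F$ be an all-but-one sparsifier with error $(q-1)\eps$. If every non-default class of $a$ has at most $M$ vertices, then
\begin{equation}\label{eq:allowed}
\Bigl|\sum_{e\in E}z_eP(a(e))\Bigr|\le2(q-1)\eps NM.
\end{equation}

\textbf{Case (1): $k\ge q$.} Let $T=1$ and $r=\lceil\log_2k\rceil$, so that $2^{r-1}\le k-1$. Replace each $v\in W$ by vertices $(v,\eta)$ for $\eta\in\{\pm1\}^r$, together with $k-1-2^{r-1}$ padding vertices. The hyperedge for $uv$ consists of $u$, the vertices $(v,\eta)$ with $\eta[i(u)]=1$, and the padding vertices of $v$. Then $n\le2kN$. Let $P$ be true when some, but not all, of its arguments are default. For $q=2$ this is $\cut$.

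Given $x$ and $y$, take the support $\{u:x_u=1\}\cup\{(v,y_v):v\in W\}$, and spread it evenly over the non-default values. We may take $M=3N/(q-1)$, so the right-hand side of~\eqref{eq:allowed} is $6\eps|E|$. On the hyperedge for $uv$, the predicate equals
\[\rho+\rho'-\beta\rho\rho',\qquad\text{where }\rho=\frac{1+x_u}2,\quad\rho'=\frac{1+y_v[i(u)]}2,\]
with $\beta=2$ if $k=2$ and $\beta=1$ otherwise. Take the sum in~\eqref{eq:allowed} for $(x,y)$ and $(-x,-y)$, and subtract it for $(-x,y)$ and $(x,-y)$. The result is $-\beta\Phi(x,y)$. So Lemma~\ref{lem:bilinear} applies with $\gamma=24\eps$. It gives $|F|=\Omega(rn/(k\eps^2))$, and $r=\Omega(\log(kq))$.

\textbf{Case (2): $q>k$.} Let $r=\lfloor\log_2(q-1)\rfloor\ge1$, $R=2^r$ and $T=2R^2$. The hyperedge for $uv$ consists of $u$, then $v$, then $k-2$ padding vertices belonging to $v$. Thus $n=kTN$.

We read the values in $[R]$ in two ways. In the second argument, they name the vectors $\eta\in\{\pm1\}^r$ bijectively. In the first argument, they name the pairs $(i,\zeta)\in[r]\times\{\pm1\}$, each pair having at least $\lfloor R/(2r)\rfloor\ge R/(4r)$ names. Let $P$ be true when its first two arguments lie in $[R]$ and $\zeta\,\eta[i]=1$.

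Fix $x$ and $y$. In each copy of $K_{N,N}$, choose an independent uniform $\mu\in\{\pm1\}^r$. Multiply each $x_u$ in that copy by $\mu[i(u)]$, and each $y_v$ entrywise by $\mu$. This does not change $\Phi(x,y)$. For a given $\eta$, the number of $v$ with $y_v=\eta$ now has mean $TN/R$ and variance at most $TN^2/R$. By Chebyshev's inequality, it exceeds $2TN/R$ with probability at most $R/T$. As $R^2/T<1$, we may assume that this happens for no $\eta$.

Assign to $v$ the name of $y_v$, and leave the padding default. Assign to $u$ a name of $(i(u),x_u)$, using the names of each pair evenly. Each value is then used on $U$ at most $\lceil4TN/R\rceil\le5TN/R$ times. So we may take $M=7TN/R\le14TN/(q-1)$. The predicate equals $(1+x_uy_v[i(u)])/2$, and the entries of $z$ sum to zero. Hence~\eqref{eq:allowed} gives $|\Phi(x,y)|/2\le28\eps|E|$. Lemma~\ref{lem:bilinear} with $\gamma=56\eps$ gives $|F|=\Omega(rn/(k\eps^2))$, and again $r=\Omega(\log(kq))$.
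\end{proof}

We finish with the optimal size for each individual predicate. Let $s_P(n,\eps)$ be the least $s$ such that every $k$-uniform hypergraph on at most $n$ vertices has a $P$-sparsifier with error $\eps$ and at most $s$ hyperedges.

\begin{theorem}\label{thm:class}
Fix $P:[q]^k\to\{0,1\}$. For $0<\eps<1/(64k)$ and $n$ sufficiently large in terms of $k$ and $\eps$,
\[s_P(n,\eps)=\begin{cases}
1&\text{if $P$ is constant,}\\
\Theta(n/\eps)&\text{if $P$ depends on exactly one argument,}\\
\Theta(n/\eps^2)&\text{otherwise,}
\end{cases}\]
where the hidden constants depend only on $k$ and $q$.
\end{theorem}

\begin{proof}
The first case is immediate. For the other two, let $H$ be the hypergraph of Case~(2) above, built with $r=T=1$. It has $kN$ vertices, all of degree $N$.

Suppose that $P$ depends only on its first argument. Let $\deg^1(v)$ count the hyperedges whose first entry is $v$. We may assume that $s=\lceil n/(k\eps)\rceil<|E|$, and we put $c=|E|/s\le\eps d_G$. Round each number $\deg^1(v)/c$ up or down so that the sum remains $s$, and keep that many hyperedges with first entry $v$. The error on $a$ is at most $c|S_a|$, which proves the upper bound.

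For the lower bound, delete hyperedges of $H$ at one vertex $u\in U$ until its degree is $D=\lceil4\eps N\rceil$. Take an assignment with support $\{u\}$ whose value at $u$ changes $P$. For any sparsifier $F$, with $c=|E|/|F|$, inequality~\eqref{eq:def} gives
\[|c\deg_F(u)-D|\le\eps(N+D)\le D/2.\]
So $\deg_F(u)\ge1$ and $c\le3D/2$. Hence $|F|=\Omega(N/\eps)$.

Now suppose that $P$ depends on at least two arguments. The upper bound is Theorem~\ref{thm:main}. A sum of unary functions with two nonconstant terms takes at least three values, so $P$ is not a sum of unary functions. Thus the effect of changing some argument depends on another one. After reordering the arguments, there are values $b_1,b_1',b_2,b_2'$ and a tuple $\bar b\in[q]^{k-2}$ for which the integer
\[\kappa=P(b_1,b_2,\bar b)-P(b_1',b_2,\bar b)-P(b_1,b_2',\bar b)+P(b_1',b_2',\bar b)\]
is nonzero. In $H$, assign $b_1$ or $b_1'$ to $u$ according to $x_u$, assign $b_2$ or $b_2'$ to $v$ according to $y_v$, and assign $\bar b$ to the padding. The right-hand side of~\eqref{eq:def} is at most $2k\eps|E|$. Combining the four assignments for $(\pm x,\pm y)$ as in Case~(1) gives $|\kappa\,\Phi(x,y)|\le8k\eps|E|$. Lemma~\ref{lem:bilinear} with $\gamma=8k\eps$ now yields $|F|=\Omega(N/(k\eps)^2)$.
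\end{proof}

\end{document}
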